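\documentclass[prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cD}{{\cal D}}
\newcommand{\rd}{{\rm d}}
\newcommand{\pd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ds}{\slashed{\partial}}

\begin{document}

\title{Supersymmetric Carroll Galileons in Three and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Carroll invariant theories of one scalar with a second-order field equation have a supersymmetric completion on the scalar multiplet, in three and four dimensions, when the supercharges close on spatial translations. A completion exists if and only if every spatially homogeneous configuration is a solution. We construct it off shell, with second-order equations for all fields. The result contains arbitrary functions and includes the quartic and quintic Carroll Galileons, where previously only the three-dimensional cubic model was known. As the minimal four-dimensional superalgebra is complex, we also treat real superalgebras with 8, 16 and 32 supercharges in four, six and ten dimensions. For each we complete the cubic Galileon and a one-parameter deformation containing all higher degrees. In four dimensions we complete every interacting Galileon separately.
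\end{abstract}

\maketitle
\allowdisplaybreaks

\textit{Introduction} -- The Carroll group is what remains of the Poincar\'e group when the light cone closes \cite{Leblond}. It governs the geometry of null hypersurfaces, and its relation to the BMS group \cite{Duval} has made Carrollian field theories candidates for holographic duals of flat space \cite{Holo}. The two-derivative action of a single Carroll scalar has no spatial gradients, but these return in models with more derivatives or more fields \cite{Gradients}.

The basic single-field examples are the Carroll Galileons \cite{Zorba}, which descend from the relativistic Galileons \cite{Nicolis}. In $D=d+1$ dimensions they are, up to normalization,
\begin{equation}
\cL_N=\phi\,U_N\,,\quad U_N=\ddot\phi\,e_{N-1}-e_{N-1}^{ij}\,\pd_i\dot\phi\,\pd_j\dot\phi\,,
\label{Gal}
\end{equation}
with $1\le N\le D$ and Euler--Lagrange expression $(N+1)U_N$. Here $e_k(A)$ is the sum of the principal $k\times k$ minors of a $d\times d$ matrix, $e_0=1$ and $e_k^{ij}=\pd e_k/\pd A_{ij}$. In \eqref{Gal} the matrix is $\pd_i\pd_j\phi$. The models with $N\ge2$ are interacting.

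Zorba \textit{et al.}\ \cite{Zorba} supersymmetrized the cubic model, $N=2$, in $D=3$. They used an ${\cal N}=2$ algebra in which one supercharge squares to spatial translations, a type now called magnetic. Later work identified its relativistic parent and conformal extension and built further three-dimensional multiplets and actions \cite{Twisted,Ergec}. Magnetic superalgebras in $D=4$ appear in the classification of Zheng and Chen \cite{ZhengChen}. Free supersymmetric magnetic scalars in $D=4$ have also been constructed \cite{KN,BFR}, and Ref.~\cite{BFR} notes the difficulty of making its hypermultiplet interact. To our knowledge, $(D,N)=(3,2)$ remains the only case of \eqref{Gal} with a known completion.

In this Letter, we obtain all the interacting cases in $D=3,4$ as part of a classification, and we reach $D=6$ and $10$. By a \emph{completion} we mean a local action, invariant under the superalgebra, in which setting the partners of $\phi$ to zero is a consistent truncation that leaves the given field equation. Our tools are a hodograph map and a Legendre map. Both are familiar for bosonic equations of Galileon type \cite{Fairlie,Duality}, and they have been applied to the operator $U_2$ in geometry \cite{Donaldson}. We use them because they turn Carroll boosts and the second supersymmetry into shifts of a Euclidean superfield, of the kind studied for relativistic super-Galileons \cite{SuperGal,Queiruga}. The calculations behind each step are given in the Supplemental Material.

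\textit{Carroll Scalars from a Hodograph Map} -- Where $\dot\phi\neq0$, we may use $u=\phi$ as a coordinate and regard the time $t=T(u,x)$ as the field. We write a prime for $\pd_u$ and set $q=T'=1/\dot\phi$. Time translations and boosts act as
\begin{equation}
T\to T+a+b_ix^i\,,
\end{equation}
so $u$, $q$ and $T_{ij}=\pd_i\pd_jT$ are inert. The action
\begin{equation}
S=\sum_{k=0}^d\int\rd u\,\rd^dx\;g_k(u,q)\,e_k(T_{ij})
\label{Sbos}
\end{equation}
is therefore Carroll invariant for any functions $g_k$. In the original variables its Lagrangian is
\begin{equation}
\cL=\sum_{k=0}^dG_k(\phi,\dot\phi)K_k\,,\quad K_k=(-1)^k\dot\phi^{k+2}e_k(T_{ij})\,,
\label{Lbos}
\end{equation}
where $g_k=(-1)^kq^{-k-1}G_k$. The $K_k$ are polynomials of degree $k+2$, starting with $K_0=\dot\phi^2$ and
\begin{equation*}
K_1=\dot\phi^2\pd_i\pd_i\phi-2\dot\phi\,\pd_i\dot\phi\,\pd_i\phi+\ddot\phi\,\pd_i\phi\,\pd_i\phi\,.
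\end{equation*}
A term $g\,e_k$ contributes to $E=\delta S/\delta\phi$ the second-order expression
\begin{equation}
E=g_{qq}\big(q'e_k-e_k^{ij}\pd_iq\,\pd_jq\big)+g_{uq}\,e_k\,.
\label{Ebos}
\end{equation}
Constant $G_k$ gives the Galileon with $N=k+1$.

These models are exhaustive. \emph{For $D\ge3$, on either of the regions $\dot\phi>0$ and $\dot\phi<0$, every smooth second-order Euler--Lagrange expression that is a Carroll scalar derives from \eqref{Lbos}.} The family \eqref{Lbos} is thus the Carrollian counterpart of the flat-space generalized Galileons \cite{Deffayet}.

\textit{Supersymmetric Completions in Three and Four Dimensions} -- For $d=2,3$ we use two-component spinors, with $\{\gamma^i,\gamma^j\}=2\delta^{ij}$ and $\ds=\gamma^i\pd_i$. The scalar multiplet $\Phi=\phi+\bar\theta\lambda+\frac12\bar\theta\theta F$ transforms as
\begin{align}
\delta\phi&=\bar\epsilon\lambda\,,\qquad
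\delta\lambda=\big(F+\tfrac12\ds\phi\big)\epsilon+\dot\phi\,\eta\,,\nonumber\\
\delta F&=\tfrac12\bar\epsilon\ds\lambda-\bar\eta\dot\lambda\,,
\label{Multiplet}
\end{align}
and boosts act on each component as $\delta_b=b_ix^i\pd_t$. The algebra closes off shell,
\begin{gather}
[\delta_{\epsilon_1},\delta_{\epsilon_2}]=\bar\epsilon_2\gamma^i\epsilon_1\pd_i\,,\qquad
[\delta_\eta,\delta_\epsilon]=\bar\epsilon\eta\,\pd_t\,,\nonumber\\
[\delta_b,\delta_\epsilon]=\delta_{\eta=\slashed b\epsilon/2}\,.
\label{Algebra}
\end{gather}
For $d=2$ the spinors are real, and this is the multiplet of \cite{Zorba} with $\epsilon=\epsilon_+$ and $\eta=-\gamma_0\epsilon_-$. For $d=3$ the $\gamma^i$ are Pauli matrices, and \eqref{Algebra} is the spin-$\frac12$ ``type 2'' algebra of \cite{ZhengChen}. Its spinors are complex and their conjugates do not appear, as is usual in Euclidean supersymmetry. The bosonic sectors below are real in both cases.

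For a superfield $X$, let $\lambda_X$ and $F_X$ be the superfields that begin with its fermionic and auxiliary components, and let $[X]_F=F_X|_{\theta=0}$. The $\eta$-transformation is $\delta\Phi=\bar\theta\eta\,\dot\Phi$, a $\theta$-dependent shift of time. We therefore define the superfield $T(u,x,\theta)$ by $\Phi(T,x,\theta)=u$. It is an ordinary Euclidean superfield under $\epsilon$, while time translations, boosts and $\eta$ together act as
\begin{equation}
T\to T+a+b_ix^i+\bar\theta\eta\,.
\label{Shift}
\end{equation}
With $\psi=\lambda_T$, we introduce
\begin{align}
\cE_1&=4F_T\,,\qquad \cE_2=-\pd_i\bar\psi\gamma^{ij}\pd_j\psi\,,\nonumber\\
\cE_3&=-\tfrac16\ve^{ijr}\ve^{lmn}\,\pd_i\bar\psi\gamma_{lm}\pd_j\psi\;T_{rn}\,,
\label{Ek}
\end{align}
the last for $d=3$ only. These superfields have three properties:
\begin{enumerate}
\item[(a)] They are inert under \eqref{Shift}.
\item[(b)] When the fermion vanishes, $[\cE_k]_F=e_k(T_{ij})$.
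\item[(c)] If $\cE_k(X_1,\dots,X_k)$ is the symmetric multilinear form of $\cE_k$, then $\int\rd^dx\,[X_0\,\cE_k(X_1,\dots,X_k)]_F$ is symmetric in all $k+1$ superfields.
\end{enumerate}
By (a), the action
\begin{equation}
S=\sum_{k=1}^d\int\rd u\,\rd^dx\,\big[g_k(u,T')\,\cE_k\big]_F
\label{Ssusy}
\end{equation}
is invariant under the full superalgebra. By (b), its bosonic part consists of the terms $k\ge1$ of \eqref{Sbos} and the term $4\,\pd_qg_1\,ff'$, where $f=-F/\dot\phi$. Nothing is linear in $F$ or $\lambda$, so \eqref{Ssusy} is a completion. In the original variables,
\begin{equation}
\cL=\sum_{k=1}^d\big[G_k(\Phi,\dot\Phi)\,\cK_k\big]_F\,,\quad \cK_k=(-1)^k\dot\Phi^{k+2}\cE_k\,.
\label{Lsusy}
\end{equation}
The $\cK_k$ are polynomial. Hence \eqref{Lsusy} and its invariance extend to $\dot\phi=0$ whenever the $G_k$ are smooth there.

Property (c) controls the field equations. For a term $g\,\cE_k$ it gives
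\begin{equation*}
\delta S/\delta T=-(g_q\cE_k)'+k\,\cE_k(g,T,\dots,T)\,.
\end{equation*}
The highest derivatives cancel because $\cE_k'=k\,\cE_k(q,T,\dots,T)$, leaving
\begin{equation}
\frac{\delta S}{\delta\Phi}=-\frac{\delta S}{\delta T}=g_{qq}\big(q'\cE_k-\cR_k\big)+g_{uq}\,\cE_k\,,
\label{Esusy}
\end{equation}
where the chain rule gives
\begin{align}
\cR_1&=-2\bar\psi'\psi'\,,\qquad \cR_2=-2\,\pd_iq\,\bar\psi'\gamma^{ij}\pd_j\psi\,,\nonumber\\
\cR_3&=-\tfrac16\ve^{ijr}\ve^{lmn}\big(2\,\pd_iq\,\bar\psi'\gamma_{lm}\pd_j\psi\,T_{rn}\nonumber\\
&\hspace{2.2cm}+\pd_i\bar\psi\gamma_{lm}\pd_j\psi\,\pd_rq\,\pd_nq\big)\,.
\end{align}
In the original variables, \eqref{Esusy} contains at most two spacetime derivatives of $\Phi$, one of $\lambda_\Phi$ and none of $F_\Phi$. The $\theta$-expansions of these three superfields contain at most zero, one and two derivatives, respectively. All component equations are therefore of at most second order.

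The term $k=0$ has no completion, as observed for $\dot\phi^2$ in \cite{Zorba}. To see this in general, let $E_\phi,E_\lambda,E_F$ be the Euler--Lagrange expressions of any smooth local invariant action. Then
\begin{equation}
E_\phi\,\bar\epsilon\lambda+\tfrac12E_F\,\bar\epsilon\ds\lambda+\bar\epsilon\big(F-\tfrac12\ds\phi\big)E_\lambda
\end{equation}
is a total derivative, so its variational derivative with respect to $\lambda$ vanishes. Evaluate that derivative at $\lambda=F=0$ and $\phi=\phi(t)$. The second term drops out because $\pd_iE_F=0$, and the third because its prefactor vanishes. Thus $E_\phi=0$ for every $\phi(t)$. The terms $k\ge1$ in \eqref{Ebos} vanish on such configurations, so $G_0K_0$ must be a total derivative.

This proves our main result. \emph{In $D=3,4$, on either region $\dot\phi>0$ or $\dot\phi<0$, a Carroll invariant scalar theory with a second-order field equation has a completion on the multiplet \eqref{Multiplet} if and only if every $\phi(t)$ is a solution. In that case \eqref{Lsusy} is a completion, and all its field equations are of at most second order.}

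For constant $G_k$ there is no restriction on $\dot\phi$. The completion of \eqref{Gal}, for each $2\le N\le D$, is the polynomial $[\Phi\,\cU_N]_F$, where the scalar multiplets $\cU_N$ have lowest components
\begin{align}
\cU_2|&=4F\ddot\phi+2\dot{\bar\lambda}\dot\lambda\,,\nonumber\\
\cU_3|&=-\ddot\phi\,\pd_i\bar\lambda\gamma^{ij}\pd_j\lambda+2\,\pd_i\dot\phi\,\dot{\bar\lambda}\gamma^{ij}\pd_j\lambda\,,\label{UN}\\
\cU_4|&=-\tfrac16\ve^{\mu\nu\rho\sigma}\ve^{lmn}\,\pd_\mu\dot\phi\;\pd_\nu\bar\lambda\gamma_{lm}\pd_\rho\lambda\;\pd_\sigma\pd_n\phi\,.\nonumber
\end{align}
Here $\mu=(t,i)$ and $\ve^{t1\dots d}=1$. For $d=2$, the first line is four times the composite multiplet of \cite{Zorba}. The second gives the three-dimensional quartic model,
\begin{align}
\cL={}&\phi\det(\pd_\mu\pd_\nu\phi)-2\,C^{\mu j}\,\bar\lambda\gamma_j\pd_\mu\lambda\nonumber\\
&+\ve^{\mu\nu\rho}\big(\bar\lambda\pd_\mu\dot\lambda-4F\pd_\mu\dot\phi\big)\,\pd_\nu\bar\lambda\gamma^{12}\pd_\rho\lambda\,,
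\label{Quartic}
\end{align}
where $C^{\mu\nu}$ is the cofactor matrix of $\pd_\mu\pd_\nu\phi$.

\textit{Real Carroll Supersymmetry from a Legendre Map} -- For $D=3,4,6,10$, the spatial Clifford algebra has real symmetric generators $\Gamma^i$ of size $2(D-2)$. With real spinors $\epsilon$ and $\eta$, the analogue of \eqref{Algebra} is
\begin{gather}
[\delta_{\epsilon_1},\delta_{\epsilon_2}]=2\epsilon_2^T\Gamma^i\epsilon_1\pd_i\,,\qquad
[\delta_\eta,\delta_\epsilon]=\epsilon^T\eta\,\pd_t\,,\nonumber\\
[\delta_b,\delta_\epsilon]=\delta_{\eta=b_i\Gamma^i\epsilon}\,,
\label{RealAlgebra}
\end{gather}
with $4$, $8$, $16$ and $32$ supercharges. To realize it, we combine a Legendre transformation in time with the Galileon duality \cite{Duality} in space,
\begin{gather}
p=\dot\phi\,,\qquad y^i=x^i+s\,\pd_i\phi\,,\nonumber\\
W(p,y)=\phi-t\dot\phi+\tfrac s2\,\pd_i\phi\,\pd_i\phi\,,
\label{Legendre}
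\end{gather}
where $s$ is a real constant. The map is locally invertible where the Jacobian
\begin{equation}
J=\det\frac{\pd(p,y)}{\pd(t,x)}=\sum_{N=1}^Ds^{N-1}U_N
\end{equation}
is nonzero. Its cofactors $J_i^\mu$ obey $J\,\pd/\pd y^i=J_i^\mu\pd_\mu$.

Since $\rd W=-t\,\rd p+\pd_i\phi\,\rd y^i$, we have $\pd W/\pd y^i=\pd_i\phi$, and $\delta W$ at fixed $(p,y)$ equals $\delta\phi$ at fixed $(t,x)$. A time translation thus becomes $\delta W=ap$, with all other fields inert. A boost becomes $\delta W=p\,b_iy^i$, together with the translation $-sp\,b^i\pd/\pd y^i$ of all fields. A Euclidean theory with Galileon shift symmetry, copied at each value of $p$, is therefore Carroll invariant.

We apply this to the Maxwell multiplet \cite{BSS} reduced along its time direction, with $W$ the former time component of the gauge field. Its Lagrangian, with derivatives taken in $y$, is
\begin{equation}
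\cL_M=\tfrac12(\pd_iW)^2+\tfrac14\Pi_{ij}\Pi_{ij}-\Pi_{ij}\pd_iA_j-\tfrac12\chi^T\Gamma^i\pd_i\chi\,,
\label{Maxwell}
\end{equation}
where $\Pi_{ij}$ is an antisymmetric auxiliary field. With $\cF_{ij}=\pd_iA_j-\pd_jA_i$, the action $\int\rd p\,\rd^dy\,\cL_M$ is invariant under
\begin{align}
\delta W&=\epsilon^T\chi\,,\quad \delta A_i=\epsilon^T\Gamma_i\chi\,,\quad \delta\Pi_{ij}=\delta\cF_{ij}\,,\nonumber\\
\delta\chi&=\big(\Gamma^i\pd_iW-\tfrac12\Gamma^{ij}\cF_{ij}\big)\epsilon+p\,\eta\,.
\label{MaxwellRules}
\end{align}
These rules realize \eqref{RealAlgebra} on shell, up to gauge transformations. Returning to $(t,x)$ gives the polynomial Lagrangian
\begin{align}
\cL={}&J\big(\tfrac12\pd_i\phi\,\pd_i\phi+\tfrac14\Pi_{ij}\Pi_{ij}\big)\nonumber\\
&-J_i^\mu\big(\Pi_{ij}\pd_\mu A_j+\tfrac12\chi^T\Gamma^i\pd_\mu\chi\big)\,.
\label{HigherD}
\end{align}
In these variables $\delta\phi=\epsilon^T\chi$. The variation of any other field $Z$ acquires the term $\delta p\,\pd_pZ+\delta y^i\,\pd Z/\pd y^i$, with $\delta p=\pd_t\delta\phi$ and $\delta y^i=s\,\pd_i\delta\phi$. The rules are thus local, with powers of $J$ as their only denominators.

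Because $J\,\pd^2W/\pd y^i\pd y^i=J_i^\mu\pd_\mu\pd_i\phi=\pd_sJ$, the field equations for $J\ne0$ are equivalent to the second-order system
\begin{gather}
\pd_sJ=0\,,\quad \Gamma^iJ_i^\mu\pd_\mu\chi=0\,,\quad J_i^\mu\pd_\mu\Pi_{ij}=0\,,\nonumber\\
J\,\Pi_{ij}=J_i^\mu\pd_\mu A_j-J_j^\mu\pd_\mu A_i\,.
\end{gather}
The partners enter \eqref{HigherD} quadratically, and when they vanish $\delta S/\delta\phi=-\pd_sJ$. Hence, \emph{in $D=3,4,6,10$ and for $J\neq0$, \eqref{HigherD} is a completion under the real algebra \eqref{RealAlgebra} of}
\begin{equation}
\cL=-\sum_{N=2}^D\frac{N-1}{N+1}\,s^{N-2}\,\phi\,U_N\,.
\end{equation}
At $s=0$ this is the cubic Galileon, and \eqref{HigherD} is cubic, with $J=\ddot\phi$ and $J_i^\mu\pd_\mu=\ddot\phi\,\pd_i-\pd_i\dot\phi\,\pd_t$.

By construction, \eqref{HigherD} is locally equivalent to a free theory. The same is true of the model of \cite{Zorba}. The Legendre transform $\Phi-t\dot\Phi$ of its superfield has auxiliary component $F+\dot{\bar\lambda}\dot\lambda/(2\ddot\phi)$, so for $\ddot\phi\ne0$ its equation $\cU_2=0$ becomes the linear equation $F_W=0$.

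In $D=4$ the Galileon couplings can be made independent. We set $s=0$ and use the off-shell multiplet $(W,\chi,B_i,Y)$, where $B_i=\ve_{ijl}\pd_jA_l$ and $Y$ is auxiliary. Its free Lagrangian is
\begin{equation}
\cL_V=\tfrac12\big[(\pd_iW)^2-B_iB_i+Y^2-\chi^T\Gamma^i\pd_i\chi\big]\,.
\label{LV}
\end{equation}
The composite field
\begin{equation}
R=\tfrac12\big[(\pd_iW)^2+B_iB_i+Y^2\big]
\label{Raise}
\end{equation}
is the lowest component of a multiplet of the same type. The derivation $\widehat R$ that replaces each field by its composite counterpart maps invariant actions to invariant actions, and it raises the Galileon degree by one. As a result, \emph{for $N=2,3,4$ and $\ddot\phi\ne0$, the action}
\begin{equation}
S_N=(-1)^{N-1}\frac{N+1}{(N-1)!}\int\rd p\,\rd^3x\;\widehat R^{N-2}\cL_V
\label{SN}
\end{equation}
\emph{is an off-shell completion of \eqref{Gal} under the real algebra with eight supercharges.}

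\textit{Conclusions and outlook.}--- We have classified the second-order Carroll scalar theories that admit a completion on the scalar multiplet in three and four dimensions, and constructed the completions. They depend on $D-1$ functions of $\phi$ and $\dot\phi$ and include all interacting Carroll Galileons. We have also obtained completions with real supersymmetry in four, six and ten dimensions.

Several questions remain open. For the real four-dimensional models \eqref{SN} with $N=3,4$, we have not shown that the equations stay of second order when the partners are nonzero. In six and ten dimensions we have only a one-parameter family, whose supersymmetry rules are singular at $J=0$. Our obstruction to $G_0$ concerns one multiplet at $F=0$, and it does not exclude generating such a term in a background with $F\neq0$. Finally, we have not studied the stability of the vacua or the coupling to Carroll supergravity.

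\clearpage
\appendix

\begin{center}\textbf{SUPPLEMENTAL MATERIAL\\(APPENDICES)}\end{center}

Here we prove the bosonic classification and the properties (a)--(c), derive the polynomial Lagrangians, and verify the models with real supersymmetry. Equality up to a total derivative is denoted by $\simeq$.

\section{Classification of the Bosonic Models}

Since $\delta\phi=-\dot\phi\,\delta T$ and $\rd u=\dot\phi\,\rd t$ at fixed $x$, we have $\delta S/\delta T=-E$. For a Hessian matrix $\pd_ie_k^{ij}=0$. A term $g\,e_k$ therefore gives $E=(g_qe_k)'-e_k^{ij}\pd_i\pd_jg$, which is \eqref{Ebos}.

Conversely, a second-order Carroll scalar $E$ cannot depend on $x$, $T$ or $\pd_iT$. It is a rotation invariant function of $u$, $q$ and
\begin{equation}
w=q'\,,\qquad v_i=\pd_iq\,,\qquad A_{ij}=T_{ij}\,.
\end{equation}
The linearization of an Euler--Lagrange expression is formally self-adjoint (see, e.g., \cite{AD}). With $\alpha,\beta$ running over $(u,i)$, this says
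\begin{equation}
\frac{\pd E}{\pd T_\alpha}=\pd_\beta\,\frac{\pd E}{\pd T_{\alpha\beta}}\,.
\label{Helmholtz}
\end{equation}
The third derivatives on the right must cancel. Equivalently, for all $(\xi_0,\xi_i)$,
\begin{equation}
\Big(\xi_0^2\frac{\pd}{\pd w}+\xi_0\xi_i\frac{\pd}{\pd v_i}+\xi_i\xi_j\frac{\pd}{\pd A_{ij}}\Big)^2E=0\,.
\label{RankOne}
\end{equation}
The coefficients of $\xi_0^4$ and $\xi_0^3$ show that $a=\pd E/\pd w$ depends only on $(u,q,A)$. The coefficient of $\xi_0^2$ then gives
\begin{equation}
E=w\,a-v_iv_j\frac{\pd a}{\pd A_{ij}}+c^iv_i+h\,,
\end{equation}
where $c^i$ and $h$ also depend only on $(u,q,A)$.

Take $A$ diagonal. It is fixed by the rotation through $\pi$ in each coordinate plane, so $c^i=0$. The functions $a$ and $h$ are symmetric in the eigenvalues of $A$. By \eqref{RankOne} at $\xi_0=0$ and $v=0$, they are affine in each eigenvalue. Hence $a=\sum_ka_k(u,q)e_k$ and $h=\sum_kh_k(u,q)e_k$.

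Subtracting \eqref{Ebos} with $\pd_q^2g_k=a_k$ leaves an Euler--Lagrange expression $\sum_k\tilde h_k(u,q)e_k$. For this expression, the $\alpha=u$ component of \eqref{Helmholtz} gives $\pd_q\tilde h_k=0$. It is then \eqref{Ebos} with $g_k=q\int\tilde h_k\,\rd u$, which completes the proof.

\section{Properties of the Superfields $\cE_k$}

We use $\bar\chi=\chi^TC$ with $C$ antisymmetric, so that
\begin{equation}
\bar\chi\zeta=\bar\zeta\chi\,,\quad \bar\chi M\zeta=-\bar\zeta M\chi\,,\quad \theta\bar\theta=-\tfrac12\bar\theta\theta
\end{equation}
for anticommuting spinors and traceless $M$. The spinor covariant derivative, contracted with $\epsilon$, acts as
\begin{gather}
\cD_\epsilon X=\bar\epsilon\lambda_X\,,\quad \cD_\epsilon\lambda_X=\big(F_X+\tfrac12\ds X\big)\epsilon\,,\nonumber\\
\cD_\epsilon F_X=\tfrac12\bar\epsilon\ds\lambda_X\,.
\end{gather}
Products obey $F_{XY}=XF_Y+YF_X-\bar\lambda_X\lambda_Y$. For $g(u,q)$ this gives $\lambda_g=g_q\psi'$ and $F_g=g_qF_q-\frac12g_{qq}\bar\psi'\psi'$, from which the $\cR_k$ follow. Writing $T=\tau+\bar\theta\rho+\frac12\bar\theta\theta f$, we have
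\begin{align}
\psi&=\rho+\big(f+\tfrac12\ds\tau\big)\theta-\tfrac14\bar\theta\theta\,\ds\rho\,,\nonumber\\
F_T&=f+\tfrac12\bar\theta\ds\rho+\tfrac18\bar\theta\theta\,\pd_i\pd_i\tau\,.
\label{Expansions}
\end{align}

\emph{Property (a).} Under \eqref{Shift}, $F_T$ and $T_{ij}$ are inert, and $\psi$ changes by the $x$-independent spinor $\eta+\frac12\slashed b\theta$.

\emph{Property (b).} The case $k=1$ is read off from \eqref{Expansions}. For $\rho=0$, the identity $\bar\theta M\theta=\frac12\bar\theta\theta\,{\rm tr}M$, valid for any $M$, gives
\begin{align}
[\pd_i\bar\psi\gamma_{lm}\pd_j\psi]_F={}&-\tfrac12(\tau_{il}\tau_{jm}-\tau_{im}\tau_{jl})\nonumber\\
&+\tfrac12{\rm tr}(\gamma_{lm}\gamma^n)(f_i\tau_{jn}-f_j\tau_{in})\,,
\end{align}
where subscripts on $\tau$ and $f$ are derivatives. The first line yields $e_2$ and $e_3$ in \eqref{Ek}. The second vanishes for $d=2$. For $d=3$ it contributes multiples of $\ve^{ijn}f_i\tau_{jn}$ and $\ve^{ijr}f_i\tau_{jn}\tau_{rn}$, both of which are zero.

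\emph{Property (c).} It suffices to prove symmetry under $X_0\leftrightarrow X_1$. Write $\psi_a=\lambda_{X_a}$ and $\langle X\rangle=\int\rd^dx\,[X]_F$. For a spinor superfield with $\cD_\epsilon\zeta=M\epsilon$, define ${\rm div}\,\zeta={\rm tr}M$. Then
\begin{equation}
{\rm div}(X\zeta)=X\,{\rm div}\,\zeta-\bar\lambda_X\zeta\,,\quad
\langle\bar\lambda_X\zeta\rangle=\langle X\,{\rm div}\,\zeta\rangle\,,
\label{Parts}
\end{equation}
the second being partial integration in superspace.

For $k=1$, \eqref{Parts} gives $\langle X_0\cE_1(X_1)\rangle=2\langle\bar\psi_0\psi_1\rangle$, which is symmetric. For $k=2$,
\begin{align}
\langle X_0\cE_2(X_1,X_2)\rangle&=\langle\pd_iX_0\,\bar\psi_1\gamma^{ij}\pd_j\psi_2\rangle\nonumber\\
&=\langle X_1\cE_2(X_0,X_2)\rangle\,,
\end{align}
because ${\rm div}(\gamma^{ij}\pd_j\psi_2)=\frac12{\rm tr}(\gamma^{ij}\gamma^l)\pd_j\pd_lX_2=0$.

For $k=3$ we use spatial forms, with wedge products understood. The two-forms $\omega^n_{ab}=\rd\bar\psi_a\gamma^n\rd\psi_b$ are closed and symmetric in $a,b$. Since $\ve^{lmn}\gamma_{lm}=2{\rm i}\gamma^n$, the quantity to be studied is proportional to
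\begin{equation}
\big\langle X_0\big(\omega^n_{12}\,\rd\pd_nX_3+\omega^n_{13}\,\rd\pd_nX_2+\omega^n_{23}\,\rd\pd_nX_1\big)\big\rangle\,.
\label{I3}
\end{equation}
Moving $\rd$ off $\psi_1$ and using \eqref{Parts} with ${\rm div}(\gamma^n\psi_2)=\pd_nX_2$, we find
\begin{align}
\langle X_0\,\omega^n_{12}\,\rd\pd_nX_3\rangle={}&\langle X_1\,\omega^n_{02}\,\rd\pd_nX_3\rangle\nonumber\\
&-\langle X_1\,\rd X_0\,\rd\pd_nX_2\,\rd\pd_nX_3\rangle\nonumber\\
&-\langle X_1\,\rd X_0\,\rd\pd_n\bar\psi_3\gamma^n\rd\psi_2\rangle\,.
\end{align}
Add the same identity with $2\leftrightarrow3$. The second lines cancel, and the third lines sum to
\begin{align}
-\langle X_1\rd X_0\,\pd_n\omega^n_{23}\rangle={}&\langle X_1\,\omega^n_{23}\,\rd\pd_nX_0\rangle\nonumber\\
&-\langle X_0\,\omega^n_{23}\,\rd\pd_nX_1\rangle\,.
\end{align}
Thus \eqref{I3} is symmetric under $X_0\leftrightarrow X_1$.

\section{Tensor Calculus in the Original Variables}

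Expanding $\Phi(T,x,\theta)=u$ in $\theta$, and differentiating it in $x$, gives
\begin{gather}
\rho=-\lambda/\dot\phi\,,\qquad \pd_i\tau=-\pd_i\phi/\dot\phi\,,\nonumber\\
f=-\dot\phi^{-3}\big(\dot\phi^2F+\dot\phi\,\bar\lambda\dot\lambda-\tfrac12\ddot\phi\,\bar\lambda\lambda\big)\,.
\label{Dictionary}
\end{gather}
The derivatives are related by $\pd_u=\dot\phi^{-1}\pd_t$ and $\pd_i|_u=\pd_i-\dot\phi^{-1}\pd_i\phi\,\pd_t$. These formulas give the derivative count stated after \eqref{Esusy}, and they show that $\cK_1$ is polynomial.

The other $\cE_k$, and all $e_k$ with $k\ge1$, are sums of $k\times k$ Jacobians at fixed $u$ of quantities $z/\dot\phi$, where $z$ is $\lambda$ or $\pd_n\phi$. Each such Jacobian is $\dot\phi^{-1}$ times a component of
\begin{equation}
\rd\phi\wedge\rd(z_1/\dot\phi)\wedge\dots\wedge\rd(z_k/\dot\phi)\,.
\end{equation}
Since $\rd\dot\phi$ can occur only once, the total denominator is at most $\dot\phi^{k+2}$. Hence $K_k$ and $\cK_k$ are homogeneous polynomials of degree $k+2$.

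For $G_k=1$ we have $g_{uq}=0$ and $g_{qq}=(-1)^k(k+1)(k+2)q^{-k-3}$. The expressions \eqref{UN} are boost scalars and are $\eta$-invariant. For $\cU_2|$ this follows directly from \eqref{Multiplet}. The other two are sums of Jacobians containing $\rd\dot\phi$, so they are unchanged when $\lambda$ or $\pd_n\phi$ is shifted by a constant multiple of $\dot\phi$. We may therefore compare them with \eqref{Esusy} after using \eqref{Shift} to set $\pd_i\phi=\lambda=0$ at a chosen point. At that point
\begin{gather}
q'=-q^3\ddot\phi\,,\qquad (\pd_iq,\rho')=-q^2(\pd_i\dot\phi,\dot\lambda)\,,\nonumber\\
(\tau_{ij},\pd_i\rho,f)=-q\,(\pd_i\pd_j\phi,\pd_i\lambda,F)\,.
\end{gather}
With $N=k+1$, substitution in \eqref{Ebos} and \eqref{Esusy} gives $-N(N+1)U_N$ and $-N(N+1)\cU_N$. By homogeneity,
\begin{equation}
K_{N-1}\simeq-N\phi\,U_N\,,\quad [\cK_{N-1}]_F\simeq-N[\Phi\,\cU_N]_F\,,
\end{equation}
and
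\begin{equation}
\delta[\Phi\,\cU_N]_F\simeq(N+1)\big(\delta\phi\,F_{\cU_N}+\delta F\,\cU_N-\delta\bar\lambda\,\lambda_{\cU_N}\big)\big|\,.
\label{Variation}
\end{equation}

For $D=N=3$ we have $\cU_3|=-\ve^{\mu\nu\rho}\pd_\mu\dot\phi\,\pd_\nu\bar\lambda\gamma^{12}\pd_\rho\lambda$. This is independent of $F$, so $F$ enters the Lagrangian only through $4F\,\cU_3|$. Its $\epsilon$-variation at $F=0$, with $\gamma^i\gamma^{12}=\ve^{ij}\gamma_j$, gives
\begin{equation}
\lambda_{\cU_3}|=C^{\mu j}\gamma_j\pd_\mu\lambda-\ve^{\mu\nu\rho}\pd_\mu\dot\lambda\;\pd_\nu\bar\lambda\gamma^{12}\pd_\rho\lambda\,.
\end{equation}
By \eqref{Variation}, the $F$-independent terms with two and four fermions are the corresponding parts of $-4\bar\lambda\,\lambda_{\cU_3}|$, divided by two and by four. This yields \eqref{Quartic}.

\section{Invariance and Closure for the Maxwell Multiplet}

From here on, derivatives are taken in $y$ at fixed $p$, and slashes refer to $\Gamma^i$. The $\Pi$-dependent part of \eqref{Maxwell} is $\frac14(\Pi-\cF)^2-\frac14\cF^2$. The combination $\Pi-\cF$ is inert under \eqref{MaxwellRules} and vanishes on shell. The rest varies into
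\begin{equation}
\delta\cL_M\simeq-\pd_i\pd_iW\,\epsilon^T\chi+\pd_i\cF_{ij}\,\epsilon^T\Gamma_j\chi-\chi^T\ds\,\delta\chi\,.
\end{equation}
This vanishes because the Bianchi identity gives $\ds\,\delta\chi=(\pd_i\pd_iW-\pd_i\cF_{ij}\Gamma^j)\epsilon$.

Let $M=\epsilon_2\epsilon_1^T-\epsilon_1\epsilon_2^T$, a symmetric matrix, and let $\xi^i=2\epsilon_2^T\Gamma^i\epsilon_1$. The Fierz identity of super Yang--Mills theory in $D=3,4,6,10$ \cite{BSS} is $\Gamma^i_{(\alpha\beta}\Gamma^i_{\gamma)\delta}=\delta_{(\alpha\beta}\delta_{\gamma)\delta}$. It implies $2\Gamma^iM\Gamma^i+\slashed\xi=2M+{\rm tr}M$, and we obtain
\begin{align}
[\delta_{\epsilon_1},\delta_{\epsilon_2}]W&=\xi^j\pd_jW\,,\nonumber\\
[\delta_{\epsilon_1},\delta_{\epsilon_2}]A_i&=\xi^j\cF_{ji}+\pd_i(W\,{\rm tr}M)\,,\nonumber\\
[\delta_{\epsilon_1},\delta_{\epsilon_2}]\chi&=\Gamma^i(M-\Gamma^jM\Gamma^j)\pd_i\chi+M\ds\chi\nonumber\\
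&=\xi^j\pd_j\chi+\big(M-\tfrac12{\rm tr}M-\tfrac12\slashed\xi\big)\ds\chi\,.
\label{Closure}
\end{align}
This is a translation, up to a gauge transformation and the field equation of $\chi$.

The commutator $[\delta_\eta,\delta_\epsilon]$ shifts $W$ by $p\,\epsilon^T\eta$, which is a time translation. It also shifts $A_i$ by $\pd_i(p\,y^j\epsilon^T\Gamma_j\eta)$, which is a gauge transformation. The commutator $[\delta_b,\delta_\epsilon]$ only shifts $\chi$ by $p\,\slashed b\epsilon$, since the translation contained in $\delta_b$ commutes with \eqref{MaxwellRules}. This establishes \eqref{RealAlgebra}.

\section{Raising the Degree in Four Dimensions}

For $d=3$, the antisymmetric matrix $\Gamma_*=\Gamma^1\Gamma^2\Gamma^3$ commutes with the $\Gamma^i$ and squares to $-1$. The off-shell rules, with $\pd_iB_i=0$, are
\begin{gather}
\delta W=\epsilon^T\chi\,,\quad \delta\chi=\big(\ds W-\Gamma_*\slashed B+\Gamma_*Y\big)\epsilon+p\,\eta\,,\nonumber\\
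\delta B_i=\ve_{ijl}\,\epsilon^T\Gamma_l\pd_j\chi\,,\qquad \delta Y=-\epsilon^T\Gamma_*\ds\chi\,.
\label{Linear}
\end{gather}
They leave \eqref{LV} invariant up to a total derivative, and the variation of $Y$ cancels the last term of \eqref{Closure}. The $\epsilon$-rules are those of the real linear multiplet with four supercharges \cite{HKLR}. We use its standard characterization: a real scalar $X$, with $\delta_\epsilon X=\epsilon^T\chi_X$ and $\delta_\epsilon\chi_X=M_X\epsilon$, generates such a multiplet, with divergence-free $B_X$, precisely when $[M_X,\Gamma_*]=0$. In complex notation this is the constraint $D^2X=\bar D^2X=0$.

Write \eqref{Raise} as $R=\frac12\sum_aX_a^2$, with $X_a=(\pd_iW,B_i,Y)$. Then
\begin{gather}
\chi_a=\big(\pd_i\chi,\ \ve_{ijl}\Gamma_l\pd_j\chi,\ -\Gamma_*\ds\chi\big)\,,\nonumber\\
\chi_R=\sum_aX_a\chi_a\,,\quad M_R=\sum_a\big(X_aM_a-\chi_a\chi_a^T\big)\,.
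\label{MR}
\end{gather}
Each $M_a$ is built from the $\Gamma^i$ and so commutes with $\Gamma_*$. Now regard real four-spinors as complex two-spinors, with $\Gamma_*={\rm i}$ and $\Gamma^i=\gamma^i$. The part of $\chi_a\chi_a^T$ that does not commute with $\Gamma_*$ is proportional to the complex bilinear $\bar\chi_a\chi_a$. With $\alpha=\pd_i\bar\chi\,\pd_i\chi$ and $\beta=\pd_i\bar\chi\gamma^{ij}\pd_j\chi$, the three groups of fields give
\begin{equation}
\sum_a\bar\chi_a\chi_a=\alpha-(2\alpha+\beta)+(\alpha+\beta)=0\,.
\end{equation}
Hence $R$ generates a linear multiplet. Let $\widehat R$ be the derivation that commutes with $\pd_i$ and sends $(W,\chi,B_i,Y)$ to $(R,\chi_R,B_{R\,i},Y_R)$. It commutes with $\delta_\epsilon$, with rotations and with the time translation $\delta W=ap$.

A derivation that commutes with $\delta_\epsilon$ and annihilates $W$ annihilates the whole multiplet. By the Jacobi identity and \eqref{RealAlgebra}, this applies first to $[\delta_\eta,\widehat R]$, since $\delta_\eta R=0$. It then applies to $[\delta_b,\widehat R]-p\,b^i\pd_i$, since $\delta_bR=p\,b^i\pd_iW$. Therefore
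\begin{equation}
[\delta_\eta,\widehat R]=0\,,\qquad [\delta_b,\widehat R]=p\,b^i\pd_i\,.
\end{equation}
As $\widehat R$ preserves total derivatives, induction shows that every $\widehat R^m\cL_V$ defines an invariant action.

To find the truncation, let $I$ be the ideal generated by $\chi$, $B_i$, $Y$ and their derivatives. By \eqref{MR}, $\chi_R\in I$ and $M_R=\ds R$ modulo $I$. Hence $B_R,Y_R\in I$, and $\widehat R$ preserves both $I$ and $I^2$. Moreover, $\widehat RW$ and $\cL_V$ both equal $\frac12(\pd_iW)^2$ modulo $I^2$. It follows that $\widehat R^m\cL_V$ has no terms linear in the partners, so the truncation is consistent. On it, $\widehat R$ is the generator $\delta W=\frac12(\pd_iW)^2$ of Galileon duality \cite{Duality}.

This generator sends a Lagrangian with Euler--Lagrange expression $e_k(W_{ij})$ to $\frac12(\pd_iW)^2e_k$, up to a total derivative. By Newton's identity, the Euler--Lagrange expression of the latter is
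\begin{equation}
-e_1e_k+e_k^{ij}W_{il}W_{lj}=-(k+1)\,e_{k+1}\,.
\end{equation}
Starting from $-e_1$, we obtain $(-1)^{N-1}(N-1)!\,e_{N-1}$ for $\widehat R^{N-2}\cL_V$. Finally, at $s=0$ we have $\rd p=\ddot\phi\,\rd t$ at fixed $x$, and
\begin{equation}
W_{ij}=\pd_i\pd_j\phi-\frac{\pd_i\dot\phi\,\pd_j\dot\phi}{\ddot\phi}\,,\qquad \ddot\phi\,e_{N-1}(W_{ij})=U_N\,,
\end{equation}
where the derivatives of $\phi$ are taken at fixed $t$. The truncation of \eqref{SN} thus has Euler--Lagrange expression $(N+1)U_N$, which is that of \eqref{Gal}.

\end{document}
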